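\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, hyperref}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\begin{document}
\title{A short proof of large gaps between primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof that the constant in Rankin's lower bound for large gaps between primes may be taken arbitrarily large. The argument finds gaps of size $\gg(\log{X})(\log\log{X})$ below $X$, and needs nothing about primes beyond the estimates of Chebyshev and Mertens.
\end{abstract}
\maketitle

\section{Introduction}
Write $p_j$ for the $j$th prime, $G(X)$ for the largest value of $p_{j+1}-p_j$ with $p_j\le X$, and $\log_v$ for the logarithm iterated $v$ times. Building on work of Westzynthius \cite{Westzynthius} and Erd\H os \cite{Erdos}, Rankin \cite{Rankin} proved that
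\begin{equation}
G(X)\ge (c+o(1))(\log{X})(\log_2{X})(\log_4{X})(\log_3{X})^{-2}\label{eq:Rankin}
\end{equation}
for some $c>0$, and Erd\H os asked whether this holds for every $c$. Maynard \cite{MaynardLarge} showed that it does by means of a multidimensional sieve, and Ford, Green, Konyagin and Tao \cite{FGKT} did so independently by means of linear equations in primes. The five authors then gained a factor $\log_3{X}$ over \eqref{eq:Rankin} in \cite{FGKMT}. Two more elementary approaches appeared in 2026. One is the tilted sieve of GPT-5.6 Sol, which Freiberg \cite{Freiberg} has reduced to a random covering argument giving $G(X)\gg(\log{X})(\log_2{X})/((\log_3{X})(\log_4{X}))$. The other, due to OpenAI \cite{OpenAI}, gains a factor $\log_2{X}$ over \eqref{eq:Rankin} by following the Erd\H os--Rankin construction with a sieve weight which makes many linear forms composite at once. Here we simplify the second approach to obtain a short proof of the following result, whose second assertion is the main theorem of \cite{MaynardLarge}.

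\begin{thrm}\label{thrm:Main}
For all large $X$ we have $G(X)\gg(\log{X})(\log_2{X})$. In particular,
\[\limsup_{j\to\infty}\frac{p_{j+1}-p_j}{(\log{p_j})(\log_2{p_j})(\log_4{p_j})(\log_3{p_j})^{-2}}=\infty.\]
\end{thrm}

Only the proof is new. The closest earlier argument is that of \cite{OpenAI}, which we describe following the detailed adaptation by Radomskii \cite[\S 3]{Radomskii}. We take from it an almost orthogonal family of functions and the shape of their coefficients. There the sum defining the weight is truncated sharply. Controlling the truncation calls for tail bounds, and hence for moments of the coefficients twisted by a power of the modulus, and further estimates deal with coprimality conditions. We instead damp the sum by a factor which is linear in the logarithm of the modulus. One elementary inequality, Lemma \ref{lmm:Step}, then replaces all of these estimates, and yields both the upper and the lower bound that the sieve requires. We also dispense with the Erd\H os--Rankin construction. Thus there is no count of smooth numbers, no random choice of residue classes, and no use of the prime number theorem or of primes in progressions.

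\begin{rmk}
Theorem \ref{thrm:Main} is stronger than the bounds for $G(X)$ in \cite{FGKMT} and \cite{Freiberg}, and weaker than that in \cite{OpenAI}. Like \cite{OpenAI}, and unlike the covering arguments, our proof gives no bound for Jacobsthal's function.
\end{rmk}

\section{The primorial construction}
The only results we quote are the classical estimates
\begin{equation}
p_k\asymp k\log{k},\qquad \prod_{p\le k}p\le 4^k,\qquad \prod_{p\le w}\Bigl(1-\frac{1}{p}\Bigr)^{-1}\le 2\log{w},\label{eq:Classical}
\end{equation}
valid for large $k$ and $w$; see \cite[Theorems 9, 415 and 429]{HardyWright}. All implied constants in this paper are absolute.

If $Q$ is a product of all the small primes, then $Qn+m$ is automatically composite for each small composite $m$. The following proposition takes care of the prime values of $m$. It is a form of \cite[Proposition 1.2]{OpenAI}, and we prove it in full below.

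\begin{prpstn}\label{prpstn:Main}
Let $k$ be sufficiently large, and let $Q,h_1,\dots,h_k$ be positive integers such that no prime $p>k^3$ divides $Q\prod_{i<j}(h_i-h_j)$. Then there is a positive integer $n\le e^{290k}$ for which $Qn+h_1,\dots,Qn+h_k$ are all composite.
\end{prpstn}

\begin{proof}[Proof of Theorem \ref{thrm:Main} assuming Proposition \ref{prpstn:Main}]
Take $k=\lfloor(\log{X})/300\rfloor$, $Q=\prod_{p\le k}p$ and $h_i=p_i$. Since $p_k\le k^2$ by \eqref{eq:Classical}, the proposition applies. Let $n$ be the integer it provides, and let $2\le m\le p_k$. If $m$ is prime then $Qn+m$ is composite by the choice of $n$. Otherwise $m$ has a prime factor $p\le k$, which is a proper divisor of $Qn+m$. Hence the largest prime $p_j\le Qn+1$ satisfies
\[p_j\le 4^ke^{290k}+1\le X,\qquad p_{j+1}-p_j\ge p_k\gg(\log{X})(\log_2{X}).\]
This is the first assertion. As $X\to\infty$ these gaps tend to infinity, so $j\to\infty$, and the ratio in the second assertion is $\gg(\log_3{p_j})^2/\log_4{p_j}\to\infty$.
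\end{proof}

\section{Weights which avoid primes}
Put $L_i(n)=Qn+h_i$. Proposition \ref{prpstn:Main} will follow once we find a positive integer $N\le e^{290k}/2$ and a real function $F$ such that
\begin{equation}
\sum_{i=1}^k\sum_{\substack{N<n\le 2N\\ L_i(n)\text{ prime}}}F(n)^2<\sum_{N<n\le 2N}F(n)^2,\label{eq:Goal}
\end{equation}
because some $n\in(N,2N]$ must then be absent from the left hand side. The rest of this section motivates the choice of $F$, and is not used in the proof.

Suppose that $a(r)$ is supported on squarefree $r\le R$ and has sum zero. Then
\[f(m)=\sum_r a(r)\prod_{p|r}(1-p\one_{p|m})\]
vanishes at every prime $m>R$. We would like to take $F(n)=\prod_i f(L_i(n))$, but multiplying out produces moduli $d=d_1\cdots d_k$ far larger than $N$. We therefore damp the terms of modulus $d$ by $\max(0,\log(D/d))$, where $\log{D}\asymp k$. Varying a single $d_i$ changes this factor by at most $\log{R}$, so most of the cancellation survives. If the factor is typically of size $k$, we expect $L_i$ to be prime for a proportion $O((\log{R})^2/k^2)$ of the total weight, and this is $o(1/k)$ when $\log{R}=k^{1/3}$. For the factor to be that large, each $d_i$ should add only $O(1)$ to $\log{d}$ on average. This is achieved by taking $a(r)$ proportional to $1/(r\log{r})$ for $r>1$.

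\section{Setup}
From now on $k,Q,h_1,\dots,h_k$ are as in Proposition \ref{prpstn:Main}, and
\[w=k^3,\qquad R=\exp(k^{1/3}),\qquad D=e^{41k},\qquad N=\lceil D^7\rceil,\]
so that $2N\le e^{290k}$. For real functions $f,g$ we write
\[\langle f,g\rangle=\frac{1}{N}\sum_{N<n\le 2N}f(n)g(n),\qquad \|f\|^2=\langle f,f\rangle.\]
Call a positive integer \emph{rough} if it has no prime factor $p\le w$. Thus $1$ is rough, and a rough integer $d\le D$ has at most $\log{D}=41k$ prime factors. Let $\mathcal{R}$ be the set of rough integers in $(1,R]$, and define
\[B=\sum_{r\in\mathcal{R}}\frac{1}{r\log{r}},\qquad a(1)=1,\qquad a(r)=-\frac{1}{Br\log{r}}\quad(r\in\mathcal{R}),\]
with $a(r)=0$ for all other $r$. Put $A=\sum_r r\,a(r)^2$; we need only that $A\ge 1$. Our damping factor is
\[\ell(d)=\begin{cases}\log(D/d),\qquad&\text{if $d\le D$ and $d$ is squarefree,}\\ 0,&\text{otherwise.}\end{cases}\]

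For a tuple $\bd=(d_1,\dots,d_k)$ of positive integers we always write $d=d_1\cdots d_k$, and similarly for $\bd'$. Let $\mathcal{D}$ be the set of $\bd$ for which $d$ is rough, squarefree and at most $D$. Finally, set
\begin{equation}
\psi_\bd(n)=\prod_{i=1}^k\prod_{p|d_i}\bigl(1-p\one_{p|L_i(n)}\bigr),\qquad F=\sum_{\bd\in\mathcal{D}}a(d_1)\cdots a(d_k)\ell(d)\psi_\bd.\label{eq:FDef}
\end{equation}

\section{Sieve estimates}
We begin with the almost orthogonality of the $\psi_\bd$ and two estimates for sums in one variable. These are then applied to the two sides of \eqref{eq:Goal}.

\begin{lmm}\label{lmm:Orthogonal}
For any real numbers $c_\bd$ we have
\[\Bigl\|\sum_{\bd\in\mathcal{D}}c_\bd\psi_\bd\Bigr\|^2=\bigl(1+O(1/k)\bigr)\sum_{\bd\in\mathcal{D}}d\,c_\bd^2.\]
\end{lmm}
\begin{proof}
Modulo a prime $p>w$ each $L_i$ has exactly one root, and these $k$ roots are distinct. Hence, as $n$ varies modulo $p$, the factor $1-p\one_{p|L_i(n)}$ has mean $0$, and the product of two such factors with indices $i,i'$ has mean $p\one_{i=i'}-1$.

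Let $M_{\bd,\bd'}$ be the mean of $\psi_\bd\psi_{\bd'}$ over a complete period. By the Chinese remainder theorem it vanishes unless $d=d'$. A tuple with product $d$ amounts to a choice of index $i(p)\in\{1,\dots,k\}$ for each $p|d$, and when $d=d'$ we have
\[M_{\bd,\bd'}=\prod_{p|d}\bigl(p\one_{i(p)=i'(p)}-1\bigr).\]
On multiplying out, the first term is $d\one_{\bd=\bd'}$. Taking absolute values of the other terms and summing over the choices of the $i'(p)$ gives
\begin{equation}
\sum_{\bd'\in\mathcal{D}}|M_{\bd,\bd'}-d\one_{\bd=\bd'}|\le\prod_{p|d}(p+k)-d\le d(1+k^{-2})^{41k}-d\ll\frac{d}{k}.\label{eq:RowSum}
\end{equation}

The period and the absolute value of $\psi_\bd\psi_{\bd'}$ are both at most $D^2$, so $\langle\psi_\bd,\psi_{\bd'}\rangle=M_{\bd,\bd'}+O(D^4/N)$. Each $d$ arises from $\prod_{p|d}k\le d$ tuples, so $|\mathcal{D}|\le D^2$, and these errors sum over $\bd'$ to $O(1/D)$. By \eqref{eq:RowSum}, the symmetric matrix $E_{\bd,\bd'}=\langle\psi_\bd,\psi_{\bd'}\rangle-d\one_{\bd=\bd'}$ therefore satisfies $\sum_{\bd'}|E_{\bd,\bd'}|\ll d/k$. Since $2|c_\bd c_{\bd'}|\le c_\bd^2+c_{\bd'}^2$, we conclude that
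\[\Bigl|\sum_{\bd,\bd'}c_\bd c_{\bd'}E_{\bd,\bd'}\Bigr|\le\sum_{\bd}c_\bd^2\sum_{\bd'}|E_{\bd,\bd'}|\ll\frac{1}{k}\sum_\bd d\,c_\bd^2.\qedhere\]
\end{proof}

\begin{lmm}\label{lmm:B}
We have $B\ge 1/20$.
\end{lmm}
\begin{proof}
Each integer $m\in(w,R]$ factors as $sr$, where $s$ is composed of primes $p\le w$ and $r\in\mathcal{R}\cup\{1\}$. We use $\log{m}\ge\log{r}$ if $r>1$, and $\log{m}\ge\log{w}$ if $r=1$. With \eqref{eq:Classical}, this gives
\[\sum_{w<m\le R}\frac{1}{m\log{m}}\le\Bigl(B+\frac{1}{\log{w}}\Bigr)\prod_{p\le w}\Bigl(1-\frac{1}{p}\Bigr)^{-1}\le 6B\log{k}+2.\]
The left hand side is $\log_2{R}-\log_2{w}+o(1)=(1/3+o(1))\log{k}$ as $k\to\infty$, so $B\ge 1/18+o(1)$.
\end{proof}

\begin{lmm}\label{lmm:Step}
For every rough $d$ we have
\[\sum_{r\in\mathcal{R}}\frac{\ell(d)-\ell(dr)}{r(\log{r})^2}\le 2B,\]
and every term of the sum is non-negative.
\end{lmm}
\begin{proof}
We may assume that $d$ is squarefree and $d\le D$, since otherwise all terms vanish. Clearly $0\le\ell(d)-\ell(dr)\le 41k$. If $dr$ is squarefree then $\ell(d)-\ell(dr)\le\log{r}$, so such $r$ contribute at most $B$.

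Every other $r$ is a multiple of some $q$ which is either a prime factor of $d$ or the square of a prime exceeding $w$. The sum of $1/q$ over all these $q$ is at most $(41k+1)/w\ll k^{-2}$. As $\log{r}\ge1$, these $r$ contribute at most
\[41k\sum_q\frac{1}{q}\sum_{m\le R}\frac{1}{m}\ll\frac{\log{R}}{k}=k^{-2/3},\]
and for large $k$ this contribution is less than $B$ by Lemma \ref{lmm:B}.
\end{proof}

\begin{lmm}\label{lmm:Total}
We have $\|F\|^2\gg k^2A^k$.
\end{lmm}
\begin{proof}
Let $r_1,\dots,r_k$ be independent random integers, each equal to $r$ with probability $r\,a(r)^2/A$. Their product is rough, so $\ell(r_1\cdots r_k)=0$ unless $(r_1,\dots,r_k)\in\mathcal{D}$. Lemma \ref{lmm:Orthogonal} therefore gives
\[\|F\|^2\gg A^k\,\mathbb{E}\bigl[\ell(r_1\cdots r_k)^2\bigr]\ge A^k\bigl(\mathbb{E}[\ell(r_1\cdots r_k)]\bigr)^2.\]
For any fixed rough $d$, Lemmas \ref{lmm:B} and \ref{lmm:Step} show that
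\[\mathbb{E}[\ell(d)-\ell(dr_i)]=\frac{1}{AB^2}\sum_{r\in\mathcal{R}}\frac{\ell(d)-\ell(dr)}{r(\log{r})^2}\le\frac{2}{B}\le 40.\]
We apply this conditionally on $r_1,\dots,r_{i-1}$, with $d=r_1\cdots r_{i-1}$, and sum over $i$. The result is $\mathbb{E}[\ell(r_1\cdots r_k)]\ge\ell(1)-40k=k$.
\end{proof}

\begin{lmm}\label{lmm:Prime}
For each $1\le i\le k$ we have
\[\frac{1}{N}\sum_{\substack{N<n\le 2N\\ L_i(n)\text{ prime}}}F(n)^2\ll k^{2/3}A^k.\]
\end{lmm}
\begin{proof}
By symmetry we may take $i=k$. If $n>N$ and $L_k(n)$ is prime, then no prime $p\le D$ divides $L_k(n)$, so $\psi_\bd(n)$ is unchanged on replacing $d_k$ by $1$. Summing first over $r=d_k$ in \eqref{eq:FDef}, we find that $F(n)=F^*(n)$, where
\[F^*=\sum_{\substack{\bd\in\mathcal{D}\\ d_k=1}}a(d_1)\cdots a(d_{k-1})\ell^*(d)\psi_\bd,\qquad \ell^*(d)=\sum_r a(r)\ell(dr).\]
No condition on $r$ is needed, since $a(r)\ell(dr)=0$ unless $(d_1,\dots,d_{k-1},r)\in\mathcal{D}$. The definitions of $a$ and $B$ give
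\[\ell^*(d)=\frac{1}{B}\sum_{r\in\mathcal{R}}\frac{\ell(d)-\ell(dr)}{r\log{r}}.\]
As $\log{r}\le\log{R}$, Lemma \ref{lmm:Step} shows that $0\le\ell^*(d)\le 2\log{R}$. The quantity to be estimated is at most $\|F^*\|^2$, and by Lemma \ref{lmm:Orthogonal}
\[\|F^*\|^2\ll(\log{R})^2\Bigl(\sum_r r\,a(r)^2\Bigr)^{k-1}\le k^{2/3}A^k.\qedhere\]
\end{proof}

\begin{proof}[Completion of the proof of Proposition \ref{prpstn:Main}]
The left hand side of \eqref{eq:Goal} is $O(k^{5/3}A^kN)$ by Lemma \ref{lmm:Prime}, while the right hand side is $\gg k^2A^kN$ by Lemma \ref{lmm:Total}. So \eqref{eq:Goal} holds for large $k$, and there is an $n\in(N,2N]$ for which no $L_i(n)$ is prime. Each $L_i(n)$ exceeds $1$, and so is composite. This proves Proposition \ref{prpstn:Main}, and with it Theorem \ref{thrm:Main}.
\end{proof}

\section{Acknowledgments}
The idea of looking for a composite translate, the functions $\psi_\bd$, their almost orthogonality, and the coefficients with sum zero and a factor $1/\log{r}$ all come from \cite{OpenAI}; see also \cite{Radomskii}. Shatunov \cite[Theorem 1]{Shatunov} applies such a translate result without the Erd\H os--Rankin construction in the parallel problem of the least prime in a progression. The comparison of weighted sums in \eqref{eq:Goal} is that of Goldston, Pintz and Y\i ld\i r\i m \cite{GPY} and Maynard \cite{MaynardSmall}, with the inequality reversed. The factor $\log(D/d)$ and the factorization used in Lemma \ref{lmm:B} are familiar from Selberg's sieve, and the use of independent random variables in Lemma \ref{lmm:Total} is in the spirit of the treatment of large $k$ in \cite{MaynardSmall}.

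\end{document}
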